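\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\dgh}{d_{\mathrm{GH}}}

\title{The Gromov--Hausdorff Distance Between Consecutive Spheres:\\
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Lim and M\'emoli recently showed that the unit spheres, with their
geodesic metrics, satisfy
\[
 \dgh(\Sp^n,\Sp^{n+1})=\frac12\arccos\Bigl(-\frac1{n+1}\Bigr)
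 \qquad(n\geq1).
\]
We give a short proof that is the same in every dimension. It uses a new
optimal correspondence: project a hemisphere stereographically onto the unit
ball, add the nearest vertex of an inscribed regular simplex, and normalize.
The distortion is bounded by means of two elementary lemmas about Euclidean
angles. An appendix, not needed for the formula, also reproves that the
original correspondence of Kim, Lim and M\'emoli is optimal.
\end{abstract}

\section{Main results and proof strategy}

Let \(X\) and \(Y\) be compact metric spaces. The \emph{defect} of two pairs
\((x,y),(x',y')\in X\times Y\) is \(|d_X(x,x')-d_Y(y,y')|\). The
\emph{distortion} \(\dis(\mathcal R)\) of a nonempty relation
\(\mathcal R\subseteq X\times Y\) is the supremum of the defects of its
pairs. One has
\begin{equation}\label{eq:gh}
 \dgh(X,Y)=\frac12\inf_{\mathcal R}\dis(\mathcal R),
\end{equation}
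where \(\mathcal R\) runs over the \emph{correspondences}, that is, the
relations that project onto both \(X\) and \(Y\).

\paragraph{The consecutive-sphere theorem.}
All spheres have radius one and carry the geodesic metric \(d\). Put
\[
 \zeta_n:=\arccos\Bigl(-\frac1{n+1}\Bigr).
\]
Lim, M\'emoli and Smith showed that \(2\dgh(\Sp^n,\Sp^{n+1})\geq\zeta_n\)
and conjectured equality \cite[Theorem~B and Conjecture~1]{LMS}. Kim, Lim and
M\'emoli proved the conjecture \cite[Theorem~A]{KLM}. We obtain their formula
from a simpler correspondence.

\begin{maintheorem}\label{thm:main}
For every \(n\geq1\),
\[
 \dgh(\Sp^n,\Sp^{n+1})=\frac{\zeta_n}{2}.
\]
The infimum in \eqref{eq:gh} is attained by the correspondence
\(\mathcal S_n\) of Definition~\ref{def:S}.
\end{maintheorem}

The theorem in \cite{KLM} also asserts that the particular correspondence
constructed there is optimal. So that all of its statement is recovered, we
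prove this assertion too. It plays no part in the proof of
Theorem~\ref{thm:main}.

\begin{maintheorem}\label{thm:chord}
For every \(n\geq1\), the anchored--chord relation \(\mathcal R_n\) of
\cite{KLM}, recalled in Section~\ref{sec:R}, is a correspondence with
\(\dis(\mathcal R_n)=\zeta_n\).
\end{maintheorem}

\paragraph{Context.}
Before \cite{KLM}, the formula was known for \(n=1,2\) \cite{LMS} and for
\(n=3\) \cite{RM}. The lower bound goes back to work of Dubins and Schwarz on
discontinuous odd maps \cite{DS} and has a short proof. The difficulty is in
the upper bound, which occupies Sections~4--7 and Appendices~A--D of
\cite{KLM}. Here it occupies Sections~\ref{sec:geometry}--\ref{sec:assembly},
about two pages. Beyond elementary geometry and calculus, we use only the
theorems of Borsuk--Ulam and Carath\'eodory. For a different family of
spheres, Adams \cite{Ada} recently presented a short proof of the sharp bound
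of Harrison and Jeffs \cite{HJ} on \(\dgh(\Sp^1,\Sp^{2k+1})\); that argument
rests on trigonometric polynomials and is unrelated to this one.

\paragraph{Organization.}
The rest of this section defines \(\mathcal S_n\), outlines the argument, and
proves the lower bound. Section~\ref{sec:previous} says what is taken from
earlier constructions. Section~\ref{sec:geometry} proves the two lemmas,
Section~\ref{sec:estimates} deduces the distortion estimates, and
Section~\ref{sec:assembly} proves Theorem~\ref{thm:main}.
Appendix~\ref{app} proves Theorem~\ref{thm:chord}.

\subsection{The stereographic correspondence}

Fix \(n\geq1\), and write \(\zeta:=\zeta_n\) and \(\rho:=1/(n+1)\). Note that
\(\pi/2<\zeta\leq2\pi/3\). We identify \(\R^{n+1}\) with
\(\R^{n+1}\times\{0\}\subset\R^{n+2}\), so that \(\Sp^n\) is the equator of
\(\Sp^{n+1}\). The angle \(\angle(a,b):=d(a/|a|,b/|b|)\) between nonzero
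vectors satisfies the triangle inequality.

Let \(V\subset\Sp^n\) consist of the \(n+2\) vertices of a regular simplex,
so that \(v\cdot v'=-\rho\) for distinct \(v,v'\in V\). An \emph{anchor} of
\(u\in\R^{n+1}\) is a vertex \(v\in V\) that maximizes \(v\cdot u\). The
facet opposite a vertex \(w\) lies in the hyperplane
\(\{y:y\cdot w=-\rho\}\), so the simplex contains the ball of radius \(\rho\)
about the origin. Hence
\begin{equation}\label{eq:anchor}
 v\cdot u\geq\rho|u|\qquad\text{whenever \(v\) is an anchor of \(u\).}
\end{equation}
In particular \(v+u\neq0\).

Let \(B\) be the closed unit ball of \(\R^{n+1}\). Inverse stereographic
projection
\[
 \sigma(u):=\frac{(2u,\,1-|u|^2)}{1+|u|^2}
\]
maps \(B\) onto the closed upper hemisphere of \(\Sp^{n+1}\) and fixes each
point of \(\Sp^n\). Put \(d_\sigma(u,u'):=d(\sigma(u),\sigma(u'))\).
Expanding the inner product gives
\begin{equation}\label{eq:stereo}
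 1-\cos d_\sigma(u,u')=\frac{2|u-u'|^2}{(1+|u|^2)(1+|u'|^2)}.
\end{equation}
For a relation \(\mathcal R\) between spheres, let
\(-\mathcal R:=\{(-q,-z):(q,z)\in\mathcal R\}\).

\begin{definition}[Stereographic correspondence]\label{def:S}
Let \(\mathcal S_n:=\mathcal S_n^+\cup(-\mathcal S_n^+)
\subseteq\Sp^{n+1}\times\Sp^n\), where
\[
 \mathcal S_n^+:=
 \underbrace{\Bigl\{\Bigl(\sigma(u),\frac{v+u}{|v+u|}\Bigr):
  u\in B,\ v\text{ an anchor of }u\Bigr\}}_{\text{anchored pairs}}
 \ \cup\
 \underbrace{\{(x,x):x\in\Sp^n\}}_{\text{equatorial pairs}}.
\]
\end{definition}

We call the two coordinates of a pair its \emph{source} and its
\emph{target}. The sources of the anchored pairs fill the upper hemisphere,
and the targets of the equatorial pairs fill \(\Sp^n\). Thus \(\mathcal S_n\)
is a correspondence.

\subsection{Outline of the upper bound}

The main task is to show that, if \(v,v'\) are anchors of \(u,u'\in B\), then
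\begin{equation}\label{eq:goal}
 d_\sigma(u,u')-\frac\pi2\ \leq\ \angle(v+u,v'+u')\ \leq\
 d_\sigma(u,u')+\zeta.
\end{equation}
For the right-hand inequality we choose an intermediate point \(m\) and apply
the triangle inequality along
\[
 v+u,\qquad v+m,\qquad v'+m,\qquad v'+u'.
\]
If \(m\) lies in the ball with diameter \([u,u']\), the two outer steps
together cost at most \(d_\sigma(u,u')\) (Lemma~\ref{lem:move}). If \(m\)
lies in the half-space \(m\cdot(v+v')\geq0\), the middle step costs at most
\(\zeta\) (Lemma~\ref{lem:switch}). Inequality \eqref{eq:anchor} makes the
ball meet the half-space. The left-hand inequality comes from the same chain
with \(-v',-u'\) in place of \(v',u'\); there \(m\) can be chosen so that the
middle step costs at most \(\pi/2\).

\subsection{The lower bound}

Both results of this subsection are known, and we prove them for
completeness. The first is the helmet trick of \cite{LMS}, in the form given
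in \cite[Proposition~2.2]{RM}.

\begin{lemma}[Helmet trick]\label{lem:helmet}
Every nonempty relation \(\mathcal R\) between spheres satisfies
\(\dis(\mathcal R\cup(-\mathcal R))=\dis(\mathcal R)\).
\end{lemma}

\begin{proof}
Since \(d(a,-b)=\pi-d(a,b)\), negating one of two pairs leaves their defect
unchanged.
\end{proof}

The next proof is a variant of the standard one; compare \cite{DS},
\cite[Section~5]{LMS}, \cite{ABC} and \cite[Section~1.3]{KLM}.

\begin{proposition}[Lower bound]\label{prop:lower}
Every correspondence \(\mathcal R\subseteq\Sp^{n+1}\times\Sp^n\) has
\(\dis(\mathcal R)\geq\zeta\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:helmet} we may assume \(\mathcal R=-\mathcal R\). Suppose
that \(\dis(\mathcal R)+2\varepsilon<\zeta\) for some \(\varepsilon>0\). By
compactness there is a finite set \(P=-P\subseteq\mathcal R\) such that the
open \(\varepsilon\)-balls about its sources cover \(\Sp^{n+1}\). The map
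\[
 \Sp^{n+1}\longrightarrow\R^{n+1},\qquad
 p\longmapsto\sum_{(q,z)\in P}\max\{0,\varepsilon-d(p,q)\}\,z,
\]
is continuous and odd, so by the Borsuk--Ulam theorem it vanishes at some
\(p\). Thus \(0\) is a convex combination of targets whose sources lie within
\(\varepsilon\) of \(p\). Any two of these targets are at distance less than
\(\zeta\), so their inner product exceeds \(-\rho\). By Carath\'eodory's
theorem, \(0=\sum_{i=1}^kt_iz_i\) for some \(k\leq n+2\) of them, with
\(t_1\geq\dots\geq t_k>0\). Necessarily \(k\geq2\), and we reach the
contradiction
\[
 0=z_1\cdot\sum_{i=1}^kt_iz_i>t_1-\rho\sum_{i=2}^kt_i
 \geq t_1\bigl(1-(n+1)\rho\bigr)=0.\qedhere
\]
\end{proof}

\section{Comparison with earlier constructions}\label{sec:previous}

\noindent\emph{Simplex and hemisphere.}
The general scheme is due to Lim, M\'emoli and Smith \cite{LMS}. They divide
the upper hemisphere according to the nearest vertex of a regular simplex,
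send each piece to its vertex, keep the identity on the equator, and extend
oddly. Adams et al.\ \cite{ABC} widen the equator to a band.

\medskip
\noindent\emph{Motion away from the vertex.}
Rodr\'iguez Mart\'in \cite{RM} lets the target travel from the vertex \(v\)
to \(x\in\Sp^n\) as the source descends the meridian through \(x\). His rule
is optimal for \(n\leq3\), but not for \(n\geq7\).

\medskip
\noindent\emph{Normalized chords.}
The closest work is \cite{KLM}, from which we take the word ``anchor'' and
the form of the target. There the point at colatitude \(\alpha\) on the
meridian through \(x\) is paired with the direction of \(v+r(\alpha)x\). The
\emph{gain} \(r\) depends on \(n\), has two branches, and becomes infinite at
the edge of an equatorial band. It is chosen so that a one-parameter family
of comparisons has defect exactly \(\zeta_n\), and the estimates can
therefore lose nothing along that family. They use Ptolemy's inequality, an
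optimization over two spherical caps, and several polynomial inequalities.

\medskip
\noindent\emph{The stereographic correspondence.}
In these terms, \(\mathcal S_n\) has gain \(\tan(\alpha/2)\) in every
dimension and has no band. The target moves only halfway from \(v\) to \(x\),
and jumps to \(x\) at the equator. This smaller gain leaves enough room to
use the triangle inequality. The new ingredients are this choice of gain and
the argument through an intermediate point.

\section{Geometry of translated anchors}\label{sec:geometry}

We estimate how the direction of \(v+u\) changes, first when \(u\) moves and
then when \(v\) is replaced by another vertex.

\begin{lemma}[Moving to a common point]\label{lem:move}
Let \(u,u'\in B\) satisfy \(\ell:=d_\sigma(u,u')<\pi/2\), and let
\(w,w'\in\Sp^n\) satisfy \(w\cdot u\geq0\) and \(w'\cdot u'\geq0\). If
\(m\in\R^{n+1}\) and \((u-m)\cdot(u'-m)\leq0\), then \(w+m\) and \(w'+m\) are
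nonzero and
\[
 \angle(w+u,w+m)+\angle(w'+u',w'+m)\leq\ell.
\]
\end{lemma}

\begin{proof}
We have \(|w+u|^2\geq1+|u|^2\geq\frac12(1+|u|^2)(1+|u'|^2)\), and the same
final bound holds for \(|w'+u'|^2\). Also
\(|u-m|^2+|u'-m|^2\leq|u-u'|^2\). By \eqref{eq:stereo},
\[
 \frac{|u-m|^2}{|w+u|^2}+\frac{|u'-m|^2}{|w'+u'|^2}\leq1-\cos\ell<1.
\]
Write the two summands as \(\sin^2\varphi\) and \(\sin^2\varphi'\), with
\(\varphi,\varphi'\in[0,\pi/2)\). The closed ball with center \(w+u\) and
radius \(|u-m|\) misses the origin, and is seen from there with angular
radius \(\varphi\). It contains \(w+m\), so \(\angle(w+u,w+m)\leq\varphi\).
Likewise \(\angle(w'+u',w'+m)\leq\varphi'\). Finally,
\[
 \cos(\varphi+\varphi')\cos(\varphi-\varphi')
 =1-\sin^2\varphi-\sin^2\varphi'\geq\cos\ell>0.
\]
Since \(0<\cos(\varphi-\varphi')\leq1\), this gives
\(\varphi+\varphi'\leq\ell\).
\end{proof}

Taking \(m=u'\) and any admissible \(w'\) gives the following.

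\begin{corollary}\label{cor:move}
If \(u,u'\in B\) and \(w\in\Sp^n\) satisfy \(d_\sigma(u,u')<\pi/2\) and
\(w\cdot u\geq0\), then \(w+u'\neq0\) and
\(\angle(w+u,w+u')\leq d_\sigma(u,u')\).
\end{corollary}

\begin{lemma}[Changing the vertex]\label{lem:switch}
If \(v,v'\in V\) are distinct and \(m\cdot(v+v')\geq0\), then
\(\angle(v+m,v'+m)\leq\zeta\).
\end{lemma}

\begin{proof}
The vectors \(a:=(v+v')/2\) and \(b:=(v-v')/2\) are orthogonal, with
\(|a|=\cos(\zeta/2)\) and \(|b|=\sin(\zeta/2)\). Let \(h\) be the distance
from \(p:=a+m\) to the line \(\R b\). Then
\(|p|\geq h\geq p\cdot a/|a|\geq|a|>0\). The vectors \(v+m=p+b\) and
\(v'+m=p-b\) span a parallelogram of area \(2h|b|\). Therefore
\[
 \cot\angle(v+m,v'+m)=\frac{|p|^2-|b|^2}{2h|b|}
 \geq\frac12\Bigl(\frac h{|b|}-\frac{|b|}h\Bigr)
 \geq\frac12\Bigl(\frac{|a|}{|b|}-\frac{|b|}{|a|}\Bigr)
 =\cot\zeta.\qedhere
\]
\end{proof}

\section{Comparisons between anchored pairs}\label{sec:estimates}

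We now prove the two halves of \eqref{eq:goal}. Throughout this section,
\(v\) and \(v'\) are anchors of \(u\in B\) and \(u'\in B\), respectively, and
\(\ell:=d_\sigma(u,u')\).

\begin{proposition}[Expansion]\label{prop:expand}
\(\angle(v+u,v'+u')\leq\ell+\zeta\).
\end{proposition}

\begin{proof}
Since \(\zeta>\pi/2\), we may assume \(\ell<\pi/2\). If \(v=v'\), apply
Corollary~\ref{cor:move}. Otherwise put
\[
 m:=\frac{u+u'}2+\frac{|u-u'|}2\,\frac{v+v'}{|v+v'|}.
\]
This point lies on the sphere with diameter \([u,u']\), so
\((u-m)\cdot(u'-m)=0\). By \eqref{eq:anchor},
\(v\cdot u+v'\cdot u'\geq\rho(|u|+|u'|)\geq\rho|u-u'|\). Hence
\begin{align*}
 2m\cdot(v+v')
 &=2(v\cdot u+v'\cdot u')-(u-u')\cdot(v-v')+|u-u'|\,|v+v'|\\
 &\geq|u-u'|\,\bigl(2\rho-|v-v'|+|v+v'|\bigr).
\end{align*}
The last factor is nonnegative, because \(|v-v'|+|v+v'|\geq2\) and so
\[
 |v-v'|-|v+v'|=\frac{4\rho}{|v-v'|+|v+v'|}\leq2\rho.
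\]
Lemmas~\ref{lem:move} and~\ref{lem:switch} now give
\begin{align*}
 \angle(v+u,v'+u')
 &\leq\angle(v+u,v+m)+\angle(v+m,v'+m)+\angle(v'+m,v'+u')\\
 &\leq\ell+\zeta.\qedhere
\end{align*}
\end{proof}

\begin{proposition}[Contraction]\label{prop:contract}
\(\angle(v+u,v'+u')\geq\ell-\pi/2\).
\end{proposition}

\begin{proof}
We may assume \(\ell>\pi/2\). The shortest arc from \(\sigma(u)\) to
\(-\sigma(u')\) has length \(\pi-\ell<\pi/2\) and contains a point \(x\) of
the equator. Reflection in the equator fixes \(x=\sigma(x)\) and takes
\(-\sigma(u')\) to \(\sigma(-u')\). Thus
\(d_\sigma(u,x)+d_\sigma(x,-u')=\pi-\ell\).

Put \(m:=x\) if \(v=v'\), and \(m:=u\) if \(v\neq v'\). In both cases
\[
 d_\sigma(u,m)+d_\sigma(m,-u')\leq\pi-\ell
 \qquad\text{and}\qquad
 (v+m)\cdot(-v'+m)\geq0.
\]
Indeed, the inner product equals \(|x|^2-|v|^2=0\) in the first case, and
\(\rho+(v-v')\cdot u+|u|^2>0\) in the second. Apply Corollary~\ref{cor:move}
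to \(u,m\) with \(w=v\), and to \(-u',m\) with \(w=-v'\). This gives
\begin{align*}
 \pi-\angle(v+u,v'+u')&=\angle(v+u,-v'-u')\\
 &\leq d_\sigma(u,m)+\angle(v+m,-v'+m)+d_\sigma(m,-u')\\
 &\leq\pi-\ell+\pi/2.\qedhere
\end{align*}
\end{proof}

\section{Equatorial pairs and proof of Theorem~\ref{thm:main}}
\label{sec:assembly}

The equatorial pairs are handled in the same way as the band in
\cite[Section~7.1]{KLM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:expand} and~\ref{prop:contract}, two anchored pairs
have defect at most \(\zeta\). Every \((q,z)\in\mathcal S_n^+\) satisfies
\(q\cdot z\geq0\); for an anchored pair, \(q\cdot z\) is a positive multiple
of \(u\cdot(v+u)\geq0\). The defect of \((q,z)\) and an equatorial pair
\((x,x)\) is therefore
\[
 |d(q,x)-d(z,x)|\leq d(q,z)\leq\pi/2<\zeta.
\]
By Lemma~\ref{lem:helmet},
\(\dis(\mathcal S_n)=\dis(\mathcal S_n^+)\leq\zeta\).
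Proposition~\ref{prop:lower} and \eqref{eq:gh} finish the proof.
\end{proof}

\appendix
\numberwithin{equation}{section}

\section{Optimality of the anchored--chord correspondence}\label{app}

This appendix proves Theorem~\ref{thm:chord}. The contraction estimate is
deduced from the stereographic one. The expansion estimate needs its own
argument, since for \(\mathcal R_n\) it is an equality along a family of
comparisons.

\subsection{The correspondence and its gain}\label{sec:R}

We restate the definition from \cite[Section~1.1]{KLM}. Put
\(\omega:=\pi-\zeta\in[\pi/3,\pi/2)\), \(c:=\cos(\omega/2)\) and
\(s:=\sin(\omega/2)\), so that \(\cos\omega=\rho\) and \(2c^2=1+\rho\). For
\(x\in\Sp^n\), let
\(p_\alpha(x):=(x\sin\alpha,\cos\alpha)=\sigma(x\tan(\alpha/2))\). For
\(\alpha,\beta\in[0,\omega]\), define
\[
 D(\alpha,\beta):=\arccos(\cos\alpha\cos\beta-\rho\sin\alpha\sin\beta),
 \qquad
 \Theta(\alpha):=\tfrac12D(\alpha,\alpha)=\arcsin(c\sin\alpha).
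\]
Thus \(D(\alpha,\beta)\) is the third side of a spherical triangle whose
sides \(\alpha,\beta\) enclose the angle \(\zeta\). The function \(D\) is
symmetric and strictly increasing in each variable, and
\(D(\alpha,0)=\alpha\). So \(D(\alpha,F(\alpha))=\omega\) defines a
decreasing involution \(F\) of \([0,\omega]\), with fixed point
\(\alpha^*:=\arcsin(s/c)\). Let
\[
 \vartheta:=\Theta\ \text{ on }[0,\alpha^*],\qquad
 \vartheta:=\omega-\Theta\circ F\ \text{ on }[\alpha^*,\omega].
\]
This function increases from \(0\) to \(\omega\), and
\(\vartheta\circ F=\omega-\vartheta\).

Given \(\alpha\in[0,\omega]\), \(x\in\Sp^n\) and an anchor \(v\) of \(x\),
put
\[
 \theta:=\vartheta(\alpha),\qquad
 \lambda:=\frac{\sin(\omega-\theta)}{\sin\omega},\qquad
 \mu:=\frac{\sin\theta}{\sin\omega},\qquad
 Z:=\lambda v+\mu x.
\]
The gain of \cite{KLM} is \(r:=\mu/\lambda\in[0,\infty]\). The relation
\(\mathcal R_n^+\) consists of all \emph{chord pairs} \((p_\alpha(x),Z/|Z|)\)
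and all \emph{band pairs} \((p_\alpha(x),x)\) with
\(\omega\leq\alpha\leq\pi/2\). Then
\(\mathcal R_n:=\mathcal R_n^+\cup(-\mathcal R_n^+)\) is a correspondence,
for the same reason as \(\mathcal S_n\).

Part (ii) below is the two-level radial inequality of
\cite[Section~5.1]{KLM}. We use the same comparison of derivatives, obtained
here from the first variation of length.

\begin{lemma}\label{lem:radial}
Let \(\alpha,\beta\in[0,\omega]\).
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item \(\vartheta(\alpha)\geq\Theta(\alpha)\geq\alpha/2\).
\item If \(D(\alpha,\beta)\leq\omega\), then
 \(\vartheta(\alpha)+\vartheta(\beta)\leq D(\alpha,\beta)\).
\item If \(D(\alpha,\beta)\geq\omega\), then
 \(\vartheta(\alpha)+\vartheta(\beta)\geq\omega\).
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative \(\partial_\alpha D(\alpha,\beta)\) is the cosine of the angle
opposite the side \(\beta\) in the triangle above. That angle grows with
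\(\beta\), and by symmetry the derivative equals \(\Theta'(\alpha)\) when
\(\beta=\alpha\). Hence \(\alpha\mapsto D(\alpha,\beta)-\Theta(\alpha)\) is
nonincreasing on \([0,\beta]\). In particular
\(D(\alpha,\beta)\geq\Theta(\alpha)+\Theta(\beta)\) for \(\alpha\leq\beta\),
and so for all \(\alpha,\beta\). Taking \(\beta=F(\alpha)\) gives
\(\vartheta\geq\Theta\). Also \(2\Theta(\alpha)\geq D(\alpha,0)=\alpha\),
which completes (i).

For (ii), let \(\alpha\leq\beta\). The case \(\beta\leq\alpha^*\) has just
been proved. Otherwise \(\alpha\leq F(\beta)<\alpha^*<\beta\), and
\[
 D(\alpha,\beta)-\Theta(\alpha)\geq D(F(\beta),\beta)-\Theta(F(\beta))
 =\vartheta(\beta).
\]
In (iii) we have \(\beta\geq F(\alpha)\), so
\(\vartheta(\beta)\geq\omega-\vartheta(\alpha)\).
\end{proof}

\subsection{Comparisons between chord pairs}

Fix two chord pairs, with data \((\alpha,x,v)\) and \((\beta,x',v')\). Primes
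mark the quantities belonging to the second pair, and
\(\ell:=d(p_\alpha(x),p_\beta(x'))\). Thus
\begin{equation}\label{eq:cosl}
 \cos\ell=\cos\alpha\cos\beta+(x\cdot x')\sin\alpha\sin\beta.
\end{equation}
If \(a,b\) are unit vectors at distance \(\omega\), then \(\lambda a+\mu b\)
is the point of the arc from \(a\) to \(b\) at distance \(\theta\) from
\(a\). Taking its inner products with itself, \(a\), \(b\) and
\(\lambda'b+\mu'a\) gives
\begin{equation}\label{eq:ids}
\begin{gathered}
 \lambda^2+2\rho\lambda\mu+\mu^2=1,\qquad
 \lambda+\rho\mu=\cos\theta,\qquad
 \rho\lambda+\mu=\cos(\omega-\theta),\\
 \rho(\lambda\lambda'+\mu\mu')+\lambda\mu'+\mu\lambda'
 =\cos(\omega-\theta-\theta').
\end{gathered}
\end{equation}
Since \(v\cdot x\geq\rho\), we have \(|Z|\geq1\) and
\(v\cdot Z\geq\cos\theta\), and the component of \(Z\) orthogonal to \(v\)
has length at most \(\sin\theta\). Hence \(\angle(v,Z)\leq\theta\).

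\begin{proposition}[Contraction]\label{prop:Rcontract}
\(\angle(Z,Z')\geq\ell-\pi/2\).
\end{proposition}

\begin{proof}
Assume \(\ell>\pi/2\). Then \(x\cdot x'<0\), so the right side of
\eqref{eq:cosl} decreases as \(\alpha\) or \(\beta\) increases in
\([0,\pi/2]\). By Lemma~\ref{lem:radial}(i),
\(r\geq\tan\theta\geq\tan(\alpha/2)\), and similarly for \(r'\). The points
\(u:=\min\{r,1\}x\) and \(u':=\min\{r',1\}x'\) therefore satisfy
\(d_\sigma(u,u')\geq\ell\).

If \(r,r'\leq1\), apply Proposition~\ref{prop:contract}. If \(r,r'\geq1\),
the claim holds because \(d(x,x')\geq\ell\), while \(\angle(Z,x)\) and
\(\angle(Z',x')\) are at most \(\omega/2<\pi/4\). By symmetry, only the case
\(r'<1<r\) remains. Then \(d_\sigma(-u',x)\leq\pi-\ell\), so
Corollary~\ref{cor:move} gives \(\angle(-Z',x-v')\leq\pi-\ell\). Since
\(\mu\geq\lambda\),
\[
 Z\cdot(x-v')=\lambda(v\cdot x-v\cdot v')+\mu(1-v'\cdot x)
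 \geq\lambda\bigl(1-v\cdot v'+(v-v')\cdot x\bigr)\geq0.
\]
Thus \(\angle(Z,-Z')\leq\pi/2+\pi-\ell\), as required.
\end{proof}

\begin{proposition}[Expansion]\label{prop:Rexpand}
\(\angle(Z,Z')\leq\ell+\zeta\).
\end{proposition}

\begin{proof}
We may assume \(\ell<\omega\) and \(\alpha\leq\beta\). Write
\(D:=D(\alpha,\beta)\) and \(K:=\rho+x\cdot x'\), so that
\(\cos\ell-\cos D=K\sin\alpha\sin\beta\). If \(K\leq0\), we argue as in
\cite[Section~5.3]{KLM}: then \(D\leq\ell\), and Lemma~\ref{lem:radial}(ii)
gives \(\angle(Z,Z')\leq\theta+\zeta+\theta'\leq\zeta+\ell\).

Let \(K>0\). Since \(|Z|,|Z'|\geq1\), it suffices to prove
\begin{equation}\label{eq:Rgoal}
 -Z\cdot Z'\leq\cos(\omega-\ell).
\end{equation}
The right side is at least \(\rho\). If \(v=v'\), the left side is at most
\(\rho\mu\mu'\leq\rho\). So let \(v\neq v'\); then
\begin{equation}\label{eq:ZZ}
 -Z\cdot Z'=\rho(\lambda\lambda'+\mu\mu')
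 -\mu\lambda'\,(x\cdot v')-\lambda\mu'\,(x'\cdot v)-\mu\mu'K.
\end{equation}

\smallskip
\noindent\emph{The case \(\beta\leq\alpha^*\).}
Define \(\xi,\xi'\in[0,1]\) by
\[
 \xi:=\min\Bigl\{1,\frac{x\cdot(v-v')}{1+\rho}\Bigr\},\qquad
 \xi':=\min\Bigl\{1,\frac{x'\cdot(v'-v)}{1+\rho}\Bigr\},
\]
and put \(\varphi:=\arcsin(\xi\sin\theta)\) and
\(\varphi':=\arcsin(\xi'\sin\theta')\). The unit vector \(e:=(v-v')/(2c)\)
satisfies \(p_\alpha(x)\cdot e\geq\xi c\sin\alpha=\sin\varphi\), and likewise
\(p_\beta(x')\cdot e\leq-\sin\varphi'\). Hence \(\ell\geq\varphi+\varphi'\).
Next, \(-x\cdot v'\leq(1+\rho)\xi-\rho\): this is trivial if \(\xi=1\), and
otherwise follows from \(x\cdot v\geq\rho\). With the analogous bound for
\(-x'\cdot v\), equation \eqref{eq:ZZ} gives
\[
 -Z\cdot Z'\leq G(\xi,\xi'):=\rho(\lambda-\mu)(\lambda'-\mu')
 +(1+\rho)(\xi\mu\lambda'+\xi'\lambda\mu').
\]
It is now enough to show that
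\(G(\xi,\xi')\leq\cos(\omega-\varphi-\varphi')\) for all
\((\xi,\xi')\in[0,1]^2\). The left side is affine. The right side equals
\[
 \cos(\omega-\varphi')\sqrt{1-\xi^2\sin^2\theta}
 +\xi\sin\theta\sin(\omega-\varphi'),
\]
so it is concave in \(\xi\), and by symmetry in \(\xi'\). Only the four
corners need checking. We have \(0\leq\mu\leq\lambda\leq1\) and
\(0\leq\mu'\leq\lambda'\leq1\), so \eqref{eq:ids} gives
\begin{gather*}
 G(0,0)\leq\rho=\cos\omega,\qquad G(1,1)=\cos(\omega-\theta-\theta'),\\
 G(1,0)\leq\rho(\lambda-\mu)+(1+\rho)\mu=\cos(\omega-\theta).
\end{gather*}
The corner \((0,1)\) is symmetric to \((1,0)\).

\smallskip
\noindent\emph{The case \(\beta>\alpha^*\).}
Put \(\varepsilon:=\zeta-d(x,x')>0\). Both \(d(x,v')\) and \(d(x',v)\) are at
most \(d(x,x')+\omega=\pi-\varepsilon\). If \(\varepsilon\geq\pi/2\), then
\(x\cdot v'\), \(x'\cdot v\) and \(x\cdot x'\) are nonnegative, and
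\(-Z\cdot Z'\leq\rho\). So let \(\varepsilon<\pi/2\), and put
\(E:=1-\cos\varepsilon\). By \eqref{eq:ZZ} and \eqref{eq:ids},
\begin{equation}\label{eq:high}
 -Z\cdot Z'\leq\cos(\omega-\theta-\theta')\cos\varepsilon
 +\rho(\lambda\lambda'+\mu\mu')E-\mu\mu'K.
\end{equation}
Choose \(y\in\Sp^n\) with \(d(x,y)=\varepsilon\) and \(d(x',y)=\zeta\). Then
\(0\leq D-\ell\leq d(p_\alpha(x),p_\alpha(y))\), and therefore
\begin{equation}\label{eq:rotate}
 1-\cos(D-\ell)\leq E\sin^2\alpha.
\end{equation}

Suppose that \(D\geq\omega\). By Lemma~\ref{lem:radial}(iii),
\(\lambda\leq\mu'\) and \(\lambda'\leq\mu\). Moreover
\(K=\rho E+\sin\omega\sin\varepsilon\geq2\rho E\), since
\(\sin\omega\geq\rho\) and \(\sin\varepsilon\geq E\). Now \eqref{eq:high} and
\eqref{eq:rotate} give
\(-Z\cdot Z'\leq\cos\varepsilon\leq\cos(D-\ell)\leq\cos(\omega-\ell)\).

Suppose finally that \(D<\omega\), and put \(C:=\cos(\omega-D)\).
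Lemma~\ref{lem:radial} gives \(\cos(\omega-\theta-\theta')\leq C\) and
\(\mu\mu'\geq\sin\theta\sin\theta'\geq c^2\sin\alpha\sin\beta\). Also
\(\lambda\lambda'+\mu\mu'\leq1\), by \eqref{eq:ids} and Cauchy--Schwarz. So
\eqref{eq:high} yields
\[
 -Z\cdot Z'\leq C-(C-\rho)E-c^2(\cos\ell-\cos D).
\]
On the other hand, the addition formulas give the identity
\[
 \cos(\omega-\ell)=C-\frac{\sin\omega}{\sin D}\bigl(1-\cos(D-\ell)\bigr)
 -\frac{\sin(\omega-D)}{\sin D}(\cos\ell-\cos D).
\]
In view of \eqref{eq:rotate}, inequality \eqref{eq:Rgoal} follows from two
comparisons of coefficients. First, \(D\geq2\Theta(\alpha)\) gives
\(c\sin\alpha\leq\sin(D/2)\), and \(c\cos(D/2)\geq c^2\geq\frac12\). Hence
\[
 \frac{\sin\omega\sin^2\alpha}{\sin D}\leq\frac sc\tan\frac D2
 \leq2s\sin\frac D2
 \leq2\sin\Bigl(\omega-\frac D2\Bigr)\sin\frac D2=C-\rho.
\]
Second, \(D\geq\beta>\alpha^*\) and \(\cot\alpha^*=\sqrt\rho/s\). Hence
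\[
 \frac{\sin(\omega-D)}{\sin D}=\sin\omega\cot D-\rho
 \leq2c\sqrt\rho-\rho\leq c^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chord}]
By Propositions~\ref{prop:Rcontract} and~\ref{prop:Rexpand}, two chord pairs
have defect at most \(\zeta\). Every \((q,z)\in\mathcal R_n^+\) has
\(q\cdot z\geq0\), and a band pair \((q',z')\) has
\(d(q',z')\leq\pi/2-\omega\). The defect of these two pairs is at most
\(d(q,z)+d(q',z')\leq\pi-\omega=\zeta\). Lemma~\ref{lem:helmet} and
Proposition~\ref{prop:lower} now give \(\dis(\mathcal R_n)=\zeta\).
\end{proof}

\end{document}
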